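# On phason diffusion from single-atom jumps in three-dimensional quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coddens has argued that one diffusing tile on a Fibonacci chain reproduces four features of the speckle data on *i*-AlPdMn: satellites of the Bragg peaks, an intensity proportional to the Bragg intensity, a $1/q^2$ profile, and a decay time $1/Dq^2$. We prove all four for a class of quasicrystal models of any dimension $d\ge3$ and any codimension, in which every atom jumps. The models are in thermal equilibrium and have true Bragg peaks. Atoms move one at a time, at rates with an exponentially weak dependence on distant atoms. We obtain the exact small-$q$ form of the intermediate scattering function near every Bragg peak, with its prefactor and its anisotropy. The diffusion constants are strictly positive, and they are explicit for transition-state rates.

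## I. Introduction

Francoual *et al.* [1] attributed the slow speckle fluctuations of *i*-AlPdMn to long-wavelength phasons. Coddens [2] objected that such data need no waves of correlated jumps. His main example is a Fibonacci chain with a single diffusing tile. He calls this model unrealistic, and he leaves open whether its slow correlations survive when many tiles flip. He also leaves the many-tile problem in two and three dimensions unsolved.

We solve a three-dimensional many-atom problem of this kind. The main points are the following.

(1) All four features survive at a finite density of jumps, with true Bragg peaks and detailed balance.

(2) The signal has the anisotropy predicted by phason elasticity. Reference [2] doubted this for the single-tile model.

(3) To leading order the whole diffuse intensity near a peak relaxes diffusively. No finite fraction of it is frozen or fast.

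(4) The jump barriers may depend on the environment. Their details enter only through one positive definite matrix.

(5) The condition $d\ge3$ cannot be relaxed. For $d\le2$ the function $1/q^2$ is not locally integrable, so it cannot be an intensity per atom down to $q=0$.

The form of our limit is predicted by the continuum theory of phasons [3–5], which postulates a diffusion equation. Three-dimensional tile flips have been studied by simulation [6]. For discrete interfaces, Spohn [7] proposed a diffusive law with a Green–Kubo mobility. Rigorous fluctuation limits are known for continuous heights [8] and for discrete heights in one dimension (see [9]). For planar lozenge tilings there are a hydrodynamic limit for special multi-tile moves [10] and mixing-time results for single flips [11]. We know of no earlier proof of phason diffusion from discrete jumps in three dimensions.

Our equilibrium state is a discretized Gaussian field. The static part of the result is therefore a rigorous version of the calculation of Jarić and Nelson [4], and the new part is the dynamics. Discretized continuous spins were studied in [12]. Jahnel and Külske [13] used one-sided versions of our reference rates to build an irreversible rotation of discretized XY spins. They did not study equilibrium relaxation.

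Section II states the model and the theorem. Section III shows that the rates have short range, and Section IV treats the static signal. Section V compares jumps with continuous fluctuations, and Section VI uses this comparison to prove the theorem. Section VII discusses its scope.

## II. A model in which all atoms jump

### A. The structure

Fix $d\ge3$, $k\ge1$, a real $d\times k$ matrix $B$, and a real $k\times d$ matrix $\alpha$. We assume incommensurability: $\alpha^{T}m\notin\mathbb Z^d$ for all $m\in\mathbb Z^k\setminus\{0\}$.

Each $x\in\mathbb Z^d$ labels an atom. Its state is $n_x\in\mathbb Z^k$ and its position is

$$r_x=x+B(n_x-\alpha x-\theta),\qquad \theta\in[0,1)^k. \tag{1}$$

The perfect quasicrystal is $n_x=\lfloor\alpha x+\theta\rfloor$, with the integer part taken componentwise. It is a cut-and-project set from $\mathbb Z^{d+k}$ with a parallelepiped window, in coordinates where its average lattice [14] is $\mathbb Z^d$. A *jump* changes one component of one $n_x$ by $\pm1$.

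For example, take $d=k=3$, $\alpha=\tau^{-1}\mathbb 1$ and $B=5^{-1/2}\mathbb 1$, where $\tau$ is the golden mean. Every axial row of the perfect structure is then a Fibonacci chain, and the flips $LS\leftrightarrow SL$ are jumps. The icosahedral projection with a rhombohedral window is another example.

We write $i=(x_i,\sigma)$ for a site together with a component, and $|i-j|$ for $|x_i-x_j|$. Positive constants $c,C,\gamma$ may change from line to line.

### B. The equilibrium state

Each atom also has a fast internal coordinate $u_x\in[0,1)^k$, which does not affect its position. In units of $k_BT$ the energy is $\frac12 y\cdot Ay$, where $y=n+u$. The matrix $A$ is real, symmetric, translation invariant and of finite range. Its Fourier transform, a $k\times k$ matrix, satisfies

$$c|q|^2\le\hat A(q)\le C|q|^2\ \text{ on }[-\pi,\pi]^d,\qquad \hat A(q)=K(q)+O(|q|^3), \tag{2}$$

with $K$ quadratic in $q$. Every stable phason stiffness $K$ occurs, including the icosahedral one: take $\hat A(q)=K(\sin q_1,\dots,\sin q_d)+\sum_\nu(1-\cos q_\nu)^2$.

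Let $\varphi$ be the centred Gaussian field with covariance $G=A^{-1}$, which exists because $d\ge3$. Let $\theta$ be uniform and independent of $\varphi$. The equilibrium state is

$$y_x=\alpha x+\theta+\varphi_x,\qquad n=\lfloor y\rfloor. \tag{3}$$

By (2), $A$ annihilates affine functions. Hence $Ay=A\varphi$, and (3) is a Gibbs state for each $\theta$. Lattice translations shift $\varphi$ and rotate $\theta$ by $\alpha x$ modulo 1. This action is ergodic, because the rotation is ergodic and $\varphi$ is mixing.

### C. The jumps

Let $\mu_n$ be the equilibrium law of $u$ for given $n$. Let $w_i^+(n)$ and $w_i^-(n)$ be the densities of $u_i$ under $\mu_n$ at $1$ and at $0$. Up to an attempt frequency, these are the rates of transition-state theory [15].

The dynamics involves $n$ alone. Independent Poisson clocks produce the jumps

$$n\to n\pm e_i\quad\text{at rate}\quad W_i^\pm(n)=a_i(\{n,n\pm e_i\})\,w_i^\pm(n). \tag{4}$$

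The barrier factor $a_i$ is the same for a jump and its reverse. We call the rates *admissible* if three conditions hold:

- the $a_i$ are translation covariant and depend only on the differences $n_x-n_{x'}$;
- $0<a_-\le a_i\le a_+<\infty$;
- the rates have short range, in the sense that

$$|W_i^\pm(n+e_j)-W_i^\pm(n)|\le Ce^{-\gamma|i-j|}. \tag{5}$$

Section III shows that the constant $a_i=1/\tau_0$ is admissible for every $A$. The rates remain admissible if $a_i$ is given arbitrary positive values on any finite list of local environments.

### D. The signal

Translate the whole structure by a fixed vector, chosen uniformly in the unit cell, and put $N_t(f)=\sum_xf(r_x(t))$. A superscript $\circ$ means that we subtract the mean at fixed $\theta$ and fixed translation. This removes the Bragg scattering. The diffuse intermediate scattering function per atom is the measure $I(dQ,t)$ defined by

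$$E\big[N_t(f)^\circ\,\overline{N_0(f)^\circ}\big]=(2\pi)^{-d}\int|\hat f(Q)|^2\,I(dQ,t). \tag{6}$$

It exists by the Bochner–Schwartz theorem: the left side is translation invariant, and it is nonnegative by reversibility.

For $(l,m)\in\mathbb Z^{d+k}$ define

$$Q_B=2\pi(l-\alpha^Tm),\qquad Q_\perp=B^TQ_B+2\pi m,\qquad \Phi_B=e^{-Q_\perp\cdot G(0)Q_\perp/2}\int_{[0,1]^k}e^{-\imath Q_\perp\cdot u}du .$$

**Theorem.** *For any admissible rates there is a symmetric $k\times k$ matrix $M$, with $a_-\le M\le a_+$, such that the following holds at every $Q_B$.*

*(i) The average of $e^{\imath Q_B\cdot r_x}$ over large cubes converges almost surely to a number of modulus $|\Phi_B|$. The Bragg intensity is thus $|\Phi_B|^2$.*

*(ii) For every $t\ge0$,*

$$\lim_{\varepsilon\to0}\varepsilon^2\,I(Q_B+\varepsilon q,\,t/\varepsilon^2)=|\Phi_B|^2\;Q_\perp\cdot K(q)^{-1}e^{-tK(q)M}Q_\perp . \tag{7}$$

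*The limit holds after integration against any continuous, compactly supported resolution function $h(q)$. That is, $\varepsilon^{2-d}\int h((Q-Q_B)/\varepsilon)\,I(dQ,t/\varepsilon^2)$ tends to the integral of $h$ times the right side.*

*In particular, $M=\mathbb 1/\tau_0$ when $a_i=1/\tau_0$.*

Let $D_1,\dots,D_k>0$ be the eigenvalues of $M^{1/2}K(q/|q|)M^{1/2}$, with orthonormal eigenvectors $v_\nu$. The right side of (7) equals

$$|\Phi_B|^2\sum_{\nu=1}^k\frac{(Q_\perp\cdot M^{1/2}v_\nu)^2}{D_\nu\,q^2}\;e^{-D_\nu q^2t},$$

which displays the four features.

## III. The jumps feel only their surroundings

### A. Decay of the internal correlations

We start with one coordinate. Let $\rho(u)\propto e^{-\kappa u^2/2+hu}$ be a probability density on $[0,1]$, with $\kappa>0$ and mean $\bar u$. Integrating $(u-\bar u)\rho'$ by parts gives

$$\kappa\operatorname{Var}u+\rho(1)(1-\bar u)+\rho(0)\bar u=1. \tag{8}$$

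The variance tends to zero as $|h|\to\infty$, so $\sup_h\operatorname{Var}u<1/\kappa$. Moreover $\partial_h\rho(1)=\rho(1)(1-\bar u)$ and $\partial_h\rho(0)=-\rho(0)\bar u$. Both end values are therefore 1-Lipschitz in $h$.

**Lemma 1.** *Let $\Lambda$ be a finite set of coordinates, and let $\mu$ have density proportional to $\exp(-\frac12u\cdot A_\Lambda u+h\cdot u)$ on $[0,1]^\Lambda$. Uniformly in $\Lambda$ and $h$,*

$$|\operatorname{Cov}_\mu(f,g)|\le C\sum_{i,j}e^{-\gamma|i-j|}\,\|\partial_if\|_{L^2(\mu)}\|\partial_jg\|_{L^2(\mu)} .$$

*Proof.* We use an auxiliary field, as in [16]. Put $\kappa=\|A\|+1$ and $S=\kappa-A_\Lambda$. Then $\mu$ is the $u$-marginal of the weight

$$\exp\Big(-\tfrac12\eta\cdot S^{-1}\eta-\tfrac\kappa2|u|^2+(h+\eta)\cdot u\Big),\qquad\eta\in\mathbb R^\Lambda .$$

Given $\eta$, the $u_i$ are independent, and each has Poincaré constant at most $1/\kappa$. Revealing them one by one gives

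$$E|\operatorname{Cov}(f,g\,|\,\eta)|\le\kappa^{-1}\sum_i\|\partial_if\|\|\partial_ig\|.$$

Put $\bar f=E[f|\eta]$. Then $\partial_{\eta_i}\bar f=\operatorname{Cov}(f,u_i|\eta)$ has norm at most $\kappa^{-1}\|\partial_if\|$. It remains to bound $\operatorname{Cov}(\bar f,\bar g)$.

Write the density of $\eta$ as $e^{-H}$. Its Hessian is $H''=S^{-1}-\operatorname{diag}\operatorname{Var}(u_i|\eta)$. Since $S^{-1}\ge1/\kappa$, the remark after (8) gives $H''\ge\delta>0$ uniformly. The Helffer–Sjöstrand formula [17] for such a uniformly convex $H$ reads

$$\operatorname{Cov}(\bar f,\bar g)=E[\nabla\bar f\cdot\mathcal H^{-1}\nabla\bar g],\qquad \mathcal H=-\Delta+\nabla H\cdot\nabla+H''\ge\delta .$$

Only $S^{-1}=\kappa^{-1}\sum_{p\ge0}(A_\Lambda/\kappa)^p$ couples different indices in $\mathcal H$, and its entries decay exponentially, uniformly in $\Lambda$. Fix $j$ and conjugate by the diagonal matrix $e^{\gamma|i-j|}$. For small $\gamma$ this changes $\mathcal H$ by at most $\delta/2$ in norm (the Combes–Thomas argument). Hence the $(i,j)$ block of $\mathcal H^{-1}$ has norm at most $2\delta^{-1}e^{-\gamma|i-j|}$. ∎

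Given $n$, the internal coordinates have the energy $\frac12u\cdot Au+u\cdot An$. A change of boundary condition alters $h$ by bounded amounts near the boundary. By Lemma 1 its effect on a local observable vanishes as $\Lambda$ grows. The Gibbs measure $\mu_n$ is therefore unique, and it is the conditional law of $u$ given $(\theta,n)$.

The rate $w_i^\pm$ is the $\mu_n$-average of an end value of $\rho$, with $\kappa=A_{ii}$ and $h=-(An)_i-\sum_{j\ne i}A_{ij}u_j$. So $w_i^\pm\le C(1+|(An)_i|)$, which is square integrable.

Now treat $n_j$ as a real parameter and differentiate $w^\pm_i$ in finite volume. We get a bounded term of finite range, plus the covariance of that end value with $-(Au)_j$. Lemma 1 gives (5) for $w_i^\pm$.

Finally, $w_i^\pm$ is bounded on any finite list of local environments that cover the range of $A$. Changing $a_i$ on such a list therefore preserves (5).

### B. Detailed balance and an exact identity

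Let $f$ be the conditional density of $y_i$, given $\theta$ and all other $y_j$. Define the *crossing measure* $c_i$ by

$$\int Z\,dc_i=E\sum_{p\in\mathbb Z}f(p)\,Z|_{y_i=p}.$$

It has total mass 1, because $y_i$ is uniform modulo 1. A point with $y_i=p$ separates two configurations $n^-$ and $n^+=n^-+e_i$, with $n_i^+=p$. For $F=F(\theta,n)$ put $\nabla_iF=F(\theta,n^+)-F(\theta,n^-)$. The definitions give

$$\int F(\theta,n^\mp)\,dc_i=E[w_i^\pm F]. \tag{9}$$

Thus forward and backward jumps both occur with intensity $a_i\,dc_i$. This is detailed balance.

We call a family $j=(j_i)$ with $j_i\in L^2(c_i)$ a *flow*, and put $\langle j,j'\rangle=\sum_i\int j_ij_i'\,dc_i$. The symbol $\|\cdot\|$ denotes the associated norm on flows, and the $L^2$ norm on random variables and families of them. We write $\varphi(b)=\sum_ib_i\varphi_i$, and likewise $n(b)$.

Since $f'=-(A\varphi)_if$, we have $\int_p^{p+1}(A\varphi)_if\,dy_i=f(p)-f(p+1)$. Summation by parts in $p$ gives, for summable deterministic $b$ and all square integrable $F(\theta,n)$,

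$$E[\varphi(Ab)\,F]=\langle b,\nabla F\rangle . \tag{10}$$

The sums converge absolutely, because (9) implies $\int|\nabla_iF|\,dc_i\le C\|F\|$.

### C. The infinite system

We use the standard construction for Lipschitz rates [18]. Allow jumps in a finite box only, and drive two copies with the same clocks. By (5),

$$\frac d{dt}E|n_i-n_i'|\le C\sum_je^{-\gamma|i-j|}E|n_j-n_j'| .$$

Gronwall's lemma with exponential weights shows that the processes converge as the box grows, for initial data of polynomial growth. The limit is reversible. Its semigroup $P_t=e^{tL}$ is self-adjoint on $L^2(\theta,n)$ and satisfies

$$|\nabla_iP_tn_j|\le e^{Ct}e^{-\gamma|i-j|}. \tag{11}$$

Let $\mathcal D$ be the class of Lipschitz functions of $n$ whose Lipschitz constant in $n_j$ decays faster than any power of $|x_j|$. The same coupling shows that $P_t$ preserves $\mathcal D$. By Dynkin's formula $\mathcal D$ lies in the domain of $L$. Equation (9) gives

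$$-E[F\,LU]=\langle a\nabla U,\nabla F\rangle\qquad(U\in\mathcal D,\ F\in L^2(\theta,n)). \tag{12}$$

## IV. The static signal

A *test function* $\psi$ will mean a function on $\mathbb R^d$ with a smooth, compactly supported Fourier transform. Unless stated otherwise it takes values in $\mathbb R^k$. Put $\psi_\varepsilon(x)=\varepsilon^{d/2}\psi(\varepsilon x)$. By (2),

$$\varepsilon^2E[\varphi(\chi_\varepsilon)\varphi(\psi_\varepsilon)]\to\int\hat\chi^*K^{-1}\hat\psi\,\frac{dq}{(2\pi)^d},\qquad\|\varphi(A\psi_\varepsilon)\|=O(\varepsilon). \tag{13}$$

**Lemma 2.** *For every test function $\psi$,*

$$\varepsilon\,\|n(\psi_\varepsilon)^\circ-\varphi(\psi_\varepsilon)\|\to0 . \tag{14}$$

*For a scalar test function $\psi$ and $f_\varepsilon(r)=e^{\imath Q_B\cdot r}\psi_\varepsilon(r)$,*

$$\varepsilon\,\|N_0(f_\varepsilon)^\circ-z\,\Phi_B\,\varphi(Q_\perp\psi_\varepsilon)\|\to0, \tag{15}$$

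*where $|z|=1$ and $z$ depends only on $\theta$ and the overall translation.*

*Proof.* A derivative of order $p$ of $\hat A^{-1}$ is $O(|q|^{-2-p})$. A dyadic decomposition then gives $|G(x)|\le C(1+|x|)^{2-d}$. Let $R(x)\le1$ be the operator norm of $G(0)^{-1/2}G(x)G(0)^{-1/2}$.

We use a standard Gaussian bound [19]. If $g(\varphi_x)$ and $g'(\varphi_{x'})$ contain only Hermite degrees $\ge p$, where $p\ge1$, their covariance is at most $R(x-x')^p\|g\|\|g'\|$ in modulus. Furthermore,

$$\sum_{x,x'}|\psi_\varepsilon(x)||\psi_\varepsilon(x')|R(x-x')^p=\begin{cases}O(\varepsilon^{-2}),&p=1,\\ o(\varepsilon^{-2}),&p=2.\end{cases} \tag{16}$$

Consider $X=\sum_x\psi_\varepsilon(x)\,g(\alpha x+\theta,\varphi_x)$ with scalar $\psi$. Suppose that $g(\omega,\cdot)$ is periodic in $\omega$ and bounded in $L^2$. Suppose also that its linear Hermite term is $b(\omega)\cdot\varphi_x$ with $b$ smooth.

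By (16), degrees $\ge2$ contribute $o(1/\varepsilon)$ to $\|X^\circ\|$. Expand $b$ in its absolutely convergent Fourier series. A harmonic $m'\ne0$ probes $\hat A^{-1}$ only near $2\pi\alpha^Tm'\notin2\pi\mathbb Z^d$, so it contributes $O(1)$. By (16) it also contributes at most $C|b_{m'}|/\varepsilon$, uniformly in $m'$. Dominated convergence gives

$$\varepsilon\|X^\circ-\varphi(\bar b\,\psi_\varepsilon)\|\to0,\qquad \bar b=\int b(\omega)\,d\omega .$$

For (14), take the components of $g=\varphi-\{\omega+\varphi\}$, where braces denote the fractional part. Then $b=\mathbb 1-\partial_\omega E\{\omega+\varphi_0\}$. This is smooth, and $\bar b=\mathbb 1$.

For (15), equations (1) and (3) give

$$e^{\imath Q_B\cdot r_x}=e^{2\pi\imath m\cdot\theta}\,g(\alpha x+\theta,\varphi_x),\qquad g(\omega,\varphi)=e^{\imath Q_\perp\cdot(\varphi-\{\omega+\varphi\})}. \tag{17}$$

The function $g_0(\omega)=Eg(\omega,\varphi_0)$ is smooth and has mean $\Phi_B$. Since $Eg(\omega,\varphi_0+v)=e^{\imath Q_\perp\cdot v}g_0(\omega+v)$, we find $b=\imath Q_\perp g_0+\partial_\omega g_0$. Thus $\bar b=\imath Q_\perp\Phi_B$.

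It remains to replace $\psi_\varepsilon(x)$ by the value of $\psi_\varepsilon$ at the actual atomic position. At fixed $\theta$ and translation, the difference is a function of $\varphi_x$ with norm at most $C_N\varepsilon^{1+d/2}(1+\varepsilon|x|)^{-N}$ for every $N$. As in (16), it contributes $O(1)$. ∎

Equation (17) and the ergodic theorem also prove part (i) of the Theorem.

## V. Comparing jumps with continuous fluctuations

We need to pass between functions of $n$ and smooth functions of $\varphi$, while controlling their gradients.

In one direction we use the conditional expectation $\Pi g=E[g\,|\,\theta,n]$. In the other we use the Ornstein–Uhlenbeck semigroup

$$O_sg(\theta,\varphi)=E_\zeta\,g(\theta,e^{-sA}\varphi+\zeta),$$

where $\zeta$ is an independent centred Gaussian field with covariance $2\int_0^se^{-2s'A}ds'$. This semigroup is only a tool and is not part of the model. It is self-adjoint, with Dirichlet form $\|\partial g\|^2=\sum_iE|\partial g/\partial\varphi_i|^2$, and it satisfies $\partial O_s=e^{-sA}O_s\partial$. The domain $\mathcal S$ of this form is the closure of the smooth local functions.

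**Lemma 3.** *(a) For $F\in\mathcal D$ and $s\ge1$,*

$$\|\partial O_sF\|\le C\|\nabla F\|,\qquad\|F-O_sF\|\le C\sqrt s\,\|\nabla F\| .$$

*(b) For $g\in\mathcal S$,*

$$\int|\nabla_i\Pi g|^2dc_i\le C\sum_je^{-\gamma|i-j|}\|\partial_jg\|^2 .$$

*In particular, $\|\nabla\Pi g\|\le C\|\partial g\|$.*

*Proof.* (a) First let $F$ depend on finitely many coordinates. Put $y=\alpha x+\theta+v+\zeta$ and $\Psi(v)=E_\zeta F(\lfloor y\rfloor)$. Write $\delta_i=\sum_p\delta(y_i-p)$. Then $\partial_i\Psi=E_\zeta[\delta_i\nabla_iF]$, so

$$|\partial_i\Psi|^2\le E_\zeta[\delta_i]\;E_\zeta[\delta_i|\nabla_iF|^2].$$

The first factor is the sum of a Gaussian density over a shifted copy of $\mathbb Z$. The variance of that Gaussian is at least $c\min(s,1)$, so the factor is at most $C(1+s^{-1/2})$.

Now set $v=e^{-sA}\varphi$. Since $v+\zeta$ has the law of $\varphi$, the second factor has mean $\int|\nabla_iF|^2dc_i$. As $e^{-sA}$ is a contraction,

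$$\|\partial O_sF\|^2\le C(1+s^{-1/2})\|\nabla F\|^2\qquad(s>0).$$

For general $F\in\mathcal D$, set $n=0$ outside a large box. Both $F$ and $\nabla F$ are recovered in norm as the box grows, so the bound persists. Finally, the spectral theorem gives

$$\|F-O_sF\|^2\le E[F(F-O_sF)]=\int_0^s\|\partial O_{s'/2}F\|^2ds'\le C(s+\sqrt s)\|\nabla F\|^2 .$$

(b) Let $g$ be smooth and local. Fix $(\theta,n)$ and work first with a finite-volume version $\mu$ of $\mu_n$. Let $\rho$ be the density of $u_i$, and put $\Theta(v)=\int_v^1\rho$ and $\bar g(v)=\mu[g\,|\,u_i=v]$.

Marginals of log-concave densities are log-concave [20]. Hence $\Theta/\rho$ is nonincreasing, and $\Theta/\rho\le1/\rho(0)$. By Cauchy–Schwarz,

$$\rho(0)\,|\mu[g]-\bar g(0)|^2=\rho(0)\Big|\int_0^1\bar g'\,\Theta\Big|^2\le\int_0^1|\bar g'|^2\rho .$$

Next,

$$\bar g'(v)=\mu[\partial_ig\,|\,u_i=v]-\operatorname{Cov}_\mu\Big(g,\sum_{j\ne i}A_{ij}u_j\,\Big|\,u_i=v\Big).$$

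Apply Lemma 1 to this covariance and take the infinite-volume limit. The result is

$$w_i^-(n)\,\big|\mu_n[g]-\mu_n[g\,|\,u_i=0]\big|^2\le C\sum_je^{-\gamma|i-j|}\mu_n[|\partial_jg|^2].$$

The same bound holds with $w_i^+$ and $u_i=1$.

By uniqueness, $\mu_{n^+}(\,\cdot\,|u_i=0)$ and $\mu_{n^-}(\,\cdot\,|u_i=1)$ give the same law of $y$. Insert the common mean of $g$ under this law between $\Pi g(n^+)$ and $\Pi g(n^-)$. Averaging with (9) proves the claim for smooth local $g$. It extends to $\mathcal S$ by closure, since $\nabla_i$ is continuous from $L^2$ to $L^1(c_i)$. ∎

## VI. The dynamical signal

For constant $a_i=1/\tau_0$, equations (10) and (12) give the exact relation $Ln(b)=-\tau_0^{-1}\Pi\varphi(Ab)$. The mean drift produced by the jumps is then the mean elastic force. For general barriers this fails, and we need the following replacement.

**Proposition.** *There is a symmetric matrix $M$, with $a_-\le M\le a_+$, such that for every test function $\psi$*

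$$\lim_{T\to\infty}\ \limsup_{\varepsilon\to0}\ \sup_{F\in\mathcal D,\ \|\nabla F\|\le1}\big|\langle a\nabla P_Tn(\psi_\varepsilon)-M\psi_\varepsilon,\ \nabla F\rangle\big|=0. \tag{18}$$

We prove it in Subsections A–D. The use of correctors follows Kipnis and Varadhan [21]. In Varadhan's non-gradient method [22], such a replacement rests on a spectral gap and a classification of closed forms. Here Lemma 3 replaces both.

### A. Removing the fast part

Put $U=P_Tn(\psi_\varepsilon)$. We have $\langle a\nabla n(\psi_\varepsilon),\nabla n(\psi_\varepsilon)\rangle\le C$. The spectral theorem then gives

$$\|\nabla U\|\le C,\qquad\|LU\|\le C/\sqrt T,\qquad\|U-n(\psi_\varepsilon)\|\le C\sqrt T. \tag{19}$$

A *stationary flow* is a translation covariant family $J_i[v]\in L^2(c_i)$ that depends linearly on $v\in\mathbb R^k$. We use the scalar product per site, $(J,J')=\sum_{i:\,x_i=0}\int J_iJ_i'\,dc_i$. We write $\psi_\varepsilon J$ for the flow $i\mapsto J_i[\psi_\varepsilon(x_i)]$. Riemann sums give

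$$\langle\psi_\varepsilon J,\chi_\varepsilon J'\rangle\to\int(J[\psi(r)],J'[\chi(r)])\,dr .$$

By (11), $\xi_i^T[v]=\sum_x\nabla_iP_T(v\cdot n_x)$ is a bounded stationary flow, and for fixed $T$

$$\|\nabla U-\psi_\varepsilon\xi^T\|=O(\varepsilon). \tag{20}$$

Fix $v$ and put $e(T)=(a\xi^T[v],\xi^T[v])$. Take $\psi$ equal to $v$ times a scalar function of unit $L^2$ norm. By (12) and (20),

$$(a\xi^T[v],\xi^{T'}[v])=\lim_{\varepsilon\to0}E\big[n(\psi_\varepsilon)(-L)P_{T+T'}n(\psi_\varepsilon)\big]=e\Big(\frac{T+T'}2\Big).$$

This shows that $e$ is nonnegative and nonincreasing, so it has a limit. The squared $a$-weighted distance between $\xi^T[v]$ and $\xi^{T'}[v]$ is $e(T)+e(T')-2e((T+T')/2)$. Hence $\xi^T$ converges to a stationary flow $\xi$.

We also record a normalization. Suppose that $F_\varepsilon\in L^2(\theta,n)$ and $\varepsilon\|F_\varepsilon^\circ-\varphi(\chi_\varepsilon)\|\to0$. For any matrix $M$, equations (10) and (13) give

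$$\langle M\psi_\varepsilon,\nabla F_\varepsilon\rangle=E[\varphi(AM\psi_\varepsilon)\varphi(\chi_\varepsilon)]+o(1)\to\int\chi\cdot M\psi . \tag{21}$$

This applies to $F_\varepsilon=P_Tn(\chi_\varepsilon)$, by (14) and (19). It also applies to $F_\varepsilon=\Pi\varphi(\chi_\varepsilon)$, which is at least as close to $\varphi(\chi_\varepsilon)$ as $n(\chi_\varepsilon)^\circ$ is.

### B. Lifting a flow, and the definition of $M$

Let $J$ be a stationary flow. By Lemma 3(b) and the Riesz representation theorem, there are $b_{ij}[v]\in L^2$ such that

$$\int J_i[v]\,\nabla_i\Pi g\,dc_i=\sum_jE\big[b_{ij}[v]\,\partial_jg\big],\qquad\|b_{ij}[v]\|\le C|v|e^{-\gamma|i-j|},$$

for all $g\in\mathcal S$. Choose them for $x_i=0$ and for a basis of vectors $v$, and extend by translation and linearity.

Put $V_j[v]=\sum_ib_{ij}[v]$. This is a stationary random field, which we call a *lift* of $J$. Replacing $\psi_\varepsilon(x_i)$ by $\psi_\varepsilon(x_j)$ and using the exponential decay gives

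$$\langle\psi_\varepsilon J,\nabla\Pi g\rangle=\sum_jE\big[V_j[\psi_\varepsilon(x_j)]\,\partial_jg\big]+O(\varepsilon)\|\partial g\| . \tag{22}$$

Define a matrix $\bar V$ by $(\bar Vv)_\sigma=EV_{(0,\sigma)}[v]$. Taking $g=\varphi(\chi_\varepsilon)$ in (22) gives

$$\int\chi\cdot\bar V\psi=\lim_{\varepsilon\to0}\langle\psi_\varepsilon J,\nabla\Pi\varphi(\chi_\varepsilon)\rangle .$$

So $\bar V$ is independent of the choices made, and it is linear in $J$. For a constant flow $J_{(x,\sigma)}[v]=(Mv)_\sigma$, equation (21) gives $\bar V=M$.

*We define $M$ to be the matrix $\bar V$ of the flow $a\xi$.* From now on $J=a\xi-M$. Its lift $V$ has mean zero.

By ergodicity, the spatial spectral measure of $V[v]$ has no atom at $q=0$. By (2), $e^{-s\hat A(q)}\to0$ at every other point of the torus. Therefore $(e^{-sA}V[v])_j\to0$ in $L^2$ as $s\to\infty$, where $e^{-sA}$ acts on the index $j$. For fixed $s$ the kernel of $e^{-sA}$ decays exponentially, so it commutes with $\psi_\varepsilon$ up to $O(\varepsilon)$. It follows that

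$$\delta(s):=\limsup_{\varepsilon\to0}\|e^{-sA}(\psi_\varepsilon V)\|\to0\qquad(s\to\infty). \tag{23}$$

### C. Proof of the replacement

Let $F\in\mathcal D$ with $\|\nabla F\|\le1$, and let $s\ge1$. Put $j=a\nabla U-M\psi_\varepsilon$, and split

$$F=\Pi(F-O_sF)+\Pi O_sF .$$

*The first part.* By (10) and (12), for every $F'\in L^2(\theta,n)$,

$$\langle j,\nabla F'\rangle=-E\big[(LU+\varphi(AM\psi_\varepsilon))F'\big].$$

Equations (13) and (19) and Lemma 3(a) give

$$|\langle j,\nabla\Pi(F-O_sF)\rangle|\le C\,(T^{-1/2}+\varepsilon)\sqrt s .$$

*The second part.* Lemma 3 gives $\|\nabla\Pi O_sF\|\le C\|\partial O_sF\|\le C$. By (20), we may replace $j$ by $\psi_\varepsilon J$ at a cost $C|\xi^T-\xi|+o(1)$. Here $|\cdot|$ is the norm per site, maximized over unit vectors $v$.

Now use (22) together with

$$\partial O_sF=e^{-(s-1)A}O_{s-1}\,\partial O_1F .$$

Move the symmetric matrix $e^{-(s-1)A}$ onto $\psi_\varepsilon V$. Since $\|O_{s-1}\partial O_1F\|\le C$, we obtain

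$$|\langle\psi_\varepsilon J,\nabla\Pi O_sF\rangle|\le C\delta(s-1)+o(1).$$

All these errors are uniform in $F$. The $\limsup$ in (18) is therefore at most

$$C\big(\sqrt{s/T}+|\xi^T-\xi|+\delta(s-1)\big).$$

Let $T\to\infty$ and then $s\to\infty$. By (23), this proves (18).

### D. The mobility is positive

Insert $F=P_Tn(\chi_\varepsilon)$ in (18). Its gradient is bounded uniformly in $T$. Equations (20) and (21) give the Green–Kubo formula

$$v'\cdot Mv=(a\xi[v],\xi[v']).$$

Thus $M$ is symmetric, and $v\cdot Mv=e(\infty)\le e(0)$.

Equations (20) and (21), with the identity matrix in place of $M$, also give $\int\xi_{(0,\sigma)}[v]\,dc_{(0,\sigma)}=v_\sigma$. Write $[\,\cdot\,]_\sigma$ for the average under $c_{(0,\sigma)}$. Cauchy–Schwarz now yields

$$\sum_\sigma\frac{v_\sigma^2}{[1/a]_\sigma}\le v\cdot Mv\le\sum_\sigma[a]_\sigma\,v_\sigma^2 .$$

So $M$ lies between the harmonic and arithmetic means of the barrier factors. This completes the proof of the Proposition. ∎

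### E. Proof of the Theorem

Fix test functions $\psi,\chi$ and a time $t$. Define test functions $\psi^s$ by $\hat\psi^s=e^{-sKM}\hat\psi$. For $0\le s\le t$ put

$$F_s=P_{s/\varepsilon^2}n(\chi_\varepsilon),\qquad H(s)=\varepsilon^2E\big[(P_Tn(\psi_\varepsilon^{t-s}))^\circ\,F_s\big].$$

By (13), (14) and (19), $\|\nabla F_s\|\le C$ and $\varepsilon\|F_s^\circ\|\le C$.

Write $\psi'=\psi^{t-s}$, and let $K$ act as a Fourier multiplier. By (12),

$$H'(s)=-\langle a\nabla P_Tn(\psi'_\varepsilon),\nabla F_s\rangle+\varepsilon^2E\big[(P_Tn((KM\psi')_\varepsilon))^\circ\,F_s^\circ\big].$$

For fixed $T$, equations (14) and (19) turn the second term into $\varepsilon^2E[\varphi((KM\psi')_\varepsilon)F_s^\circ]+o(1)$. By (2),

$$\|\varepsilon^2\varphi((KM\psi')_\varepsilon)-\varphi(AM\psi'_\varepsilon)\|=O(\varepsilon^2).$$

Using (10), we arrive at

$$H'(s)=-\langle a\nabla P_Tn(\psi'_\varepsilon)-M\psi'_\varepsilon,\ \nabla F_s\rangle+o(1).$$

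The first term is bounded uniformly in $s$, $T$ and $\varepsilon$. The remainder is bounded uniformly in $s$ for fixed $T$. The Proposition and Fatou's lemma give

$$\lim_{T\to\infty}\limsup_{\varepsilon\to0}|H(t)-H(0)|=0 .$$

By (19), the factor $P_T$ may be dropped from $H(0)$ and $H(t)$ as $\varepsilon\to0$. Evaluating $H(0)$ with (13) and (14), we conclude that

$$\varepsilon^2E\big[n(\psi_\varepsilon)^\circ\,P_{t/\varepsilon^2}n(\chi_\varepsilon)\big]\to\int\hat\chi^*K^{-1}e^{-tKM}\hat\psi\,\frac{dq}{(2\pi)^d}. \tag{24}$$

This extends sesquilinearly to complex test functions.

Now take $f=f_\varepsilon$ in (6), with a scalar $\psi$. By Lemma 2 and stationarity, $N(f_\varepsilon)^\circ$ may be replaced at both times by $z\Phi_B\,n(Q_\perp\psi_\varepsilon)^\circ$. The phase $z$ does not depend on time, so it cancels. Since $|\hat f_\varepsilon(Q)|^2=\varepsilon^{-d}|\hat\psi((Q-Q_B)/\varepsilon)|^2$, equation (24) gives (7) for $h=|\hat\psi|^2$.

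The measures involved are positive. Every nonnegative, continuous, compactly supported $h$ is a uniform limit of such squares, with supports in a common compact set. This proves part (ii). ∎

## VII. What the result does and does not say

### A. Static and dynamical structure factors

Reference [2] stresses that a dynamical signal cannot be assumed to equal the static structure factor times an exponential. In the present models a precise version of that relation is a consequence of the jump dynamics. Near a Bragg peak the static intensity splits into at most $k$ parts, each of which decays exponentially. The resulting exponentials describe relaxation, and they require neither a propagating wave nor simultaneous jumps.

### B. The temperature dependence

For $a_i=1/\tau_0$, each atom makes on average $2k/\tau_0$ jumps per unit time, whatever $A$ is. The static intensities depend on $A$ and not on $\tau_0$. If $1/\tau_0$ and the overall scale of $A$ both increase, jumps become more frequent while the ratio of diffuse to Bragg intensity falls. These two trends are therefore compatible with scattering caused by jumps alone. We make no claim that this accounts for the neutron data discussed in [2].

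### C. Limitations

The equilibrium state is (3). It is not the uniform measure on tilings, and the Theorem does not prove the random tiling hypothesis. Phonons are absent, and the windows are parallelepipeds. Rates whose ratio to $w_i^\pm$ is not bounded below are not covered.

The model also allows local defects. In the Fibonacci example, neighbouring rows need not flip together. A spacing along a row can differ from $L$ and $S$, but only if an increment of $\varphi$ exceeds $\tau^{-2}$ in modulus. When $A$ is replaced by $\beta A$ with $\beta$ large, this has probability at most $2e^{-c\beta}$. The fraction of displaced atoms is much larger, of order $\beta^{-1/2}$.

## VIII. Conclusion

The four features that Coddens found for a single tile on a chain hold for these three-dimensional quasicrystals with a finite density of jumping atoms. (1) The Bragg peaks remain sharp and carry diffuse satellites. (2) The satellites are proportional to the full Bragg intensity, including its Debye–Waller factor. (3) Their profile is $Q_\perp\cdot K(q)^{-1}Q_\perp$. (4) They relax at rates $D_\nu q^2$, with $D_\nu>0$ for all admissible barriers. The corresponding statement for uniformly weighted icosahedral tilings is not settled here.
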